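\documentclass[pre,a4paper,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Sharp small world law for Ulam networks of area-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Erd\"os number of Ulam networks, up to an error bounded in
probability, on every chaotic component of every $C^2$ area-preserving
diffeomorphism of the two-torus. It is the sum of a forward stretching time of
the hub and a backward stretching time of the target. Hence two typical cells
are $(1+o(1))\ln N_d/h$ links apart, where $N_d$ is the network size and $h$
the Lyapunov exponent. This law was observed numerically for strong chaos. We
prove that it holds whatever the size of the stability islands, and in
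particular for the Chirikov standard map at all large parameters. For Anosov
maps we obtain Gaussian fluctuations and the asymptotic diameter. On a chaotic
component, algebraic growth of the mean is possible but comes from a vanishing
share of pairs. For the standard map with the cells of a nondegenerate island
included, the mean has exact order $N_d^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The method of Ulam \cite{ulam} replaces a map by a Markov chain on small cells
of its phase space. The cells and the allowed transitions form a directed
graph, the Ulam network. Frahm and Shepelyansky \cite{fs1} computed its
Erd\"os number $N_E$, the least number of links leading from a hub cell to a
target cell. For strongly chaotic area-preserving maps they found
$\langle N_E\rangle\approx C_1+C_2\ln N_d$, where $N_d$ is the number of nodes
and $1/C_2$ is close to the Lyapunov exponent $h$. On the chaotic component of
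the critical standard map, which has large islands, they found
$\langle N_E\rangle\propto N_d^{0.3}$ instead. Both laws rest on fits and
heuristic arguments. Their later numerical work \cite{fs2} indicates
logarithmic growth also for a weighted path length, called resistance.

The closest rigorous results known to us concern return times. Saussol,
Troubetzkoy and Vaienti \cite{stv} and Oliveira and Tian \cite{ot} showed that,
for a surface map with exponents $\pm h$ and positive entropy, a typical ball
of radius $r$ first meets itself after $(2+o(1))|\ln r|/h$ steps. The
specification theorem of \cite{ot} also joins different orbit segments, with a
loss of time sublinear in their length. Abadi and Lambert \cite{al} studied
shortest paths between two cylinders of a symbolic process. Richeson and
Wiseman \cite{rw} related the worst-case length of pseudo-orbits to the
topological entropy. The idea of iterating the hub forward and the target
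backward until the images cross comes from the control of chaos \cite{sogy},
and it is also used in \cite{fs2}.

Here we prove that this construction is optimal up to a bounded number of
steps, even against paths which jump inside a cell at every iteration. We need
neither uniform hyperbolicity nor a rate of mixing. Because the error is
bounded, and not only $o(\ln N_d)$, the result gives the fluctuations of $N_E$
as well as the constant $1/h$. It also changes the picture of \cite{fs1}:
islands do not alter the law for typical pairs of chaotic cells.

Section \ref{sec2} recalls the facts about maps that we use, and Section
\ref{sec3} defines the networks. The main theorem is proved in Section
\ref{sec4}. Section \ref{sec5} treats fluctuations and Anosov maps, Section
\ref{sec6} treats sticking and islands, and Section \ref{sec7} discusses what
remains open.

\section{Area-preserving maps}
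\label{sec2}

Let $f$ be a $C^2$ diffeomorphism of the torus $\mathbb R^2/\mathbb Z^2$
preserving the area $m$. The main example is the Chirikov standard map
\cite{chirikov}
\begin{equation}
\label{stmap}
\bar p=p+\frac{K}{2\pi}\sin 2\pi x,\qquad \bar x=x+\bar p \pmod 1 .
\end{equation}
Another is the Arnold cat map $\bar p=p+x$, $\bar x=x+\bar p \pmod 1$.

The exponent $\lambda(z)=\lim n^{-1}\ln\|Df^n(z)\|$ exists almost everywhere,
and $\int\lambda\,dm$ is the Kolmogorov-Sinai entropy. Up to a null set,
$\{\lambda>0\}$ is an at most countable union of invariant sets of positive
area on which $f$ is ergodic \cite{pesin}. We call such a set $X$ a
\emph{chaotic component}. We write $\mu$ for the normalized area on $X$ and $h$
for the value of $\lambda$ on it. The map (\ref{stmap}) has positive entropy
for all sufficiently large $K$ \cite{openai}, and its chaotic components then
fill an area $1-O(1/\ln K)$ \cite{slij}. These two preprints are used only to
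know that such components exist.

We use three standard facts of Pesin theory \cite{pesin,bp,kh}. They hold on an
invariant set of full $\mu$-measure.

(P1) There are measurable invertible matrices $U_z$ and a measurable function
$\ell(z)\ge1$ such that
\[
\|U_z\|\le1,\qquad \|U_z^{-1}\|\le\ell(z),\qquad
e^{-h/4}\le \ell(fz)/\ell(z)\le e^{h/4},
\]
\[
U_{fz}^{-1}Df(z)U_z=\diag\big(a(z),b(z)\big),\qquad
\ln|a|,\ -\ln|b|\in[3h/4,5h/4].
\]

(P2) There are invariant families of stable and unstable curves $W^s(z)$ and
$W^u(z)$. For $\zeta\in W^s(z)$ one has
$\limsup n^{-1}\ln\dist(f^n\zeta,f^nz)\le-h$. The same holds on $W^u(z)$ with
$f^{-1}$ in place of $f$.

(P3) There are a set $\Lambda$ with $\mu(\Lambda)>0$ and a measurable map
$(y,z)\mapsto[y,z]\in W^u(y)\cap W^s(z)$ on $\Lambda\times\Lambda$. The image
of $\mu\times\mu$ under this map is absolutely continuous with respect to
$\mu$.

In (P3), $\Lambda$ is a small piece of a Pesin set and $[y,z]$ is the crossing
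point of the local curves. To see the last assertion, recall that $\mu$ has
positive conditional densities on unstable curves \cite{ly}. So a $\mu$-null
set meets $W^u(y)$ in zero length for almost every $y$. By absolute continuity
of the stable lamination, the points $z\in\Lambda$ whose local stable curves
pass through this intersection have zero area.

\section{Definition of the networks}
\label{sec3}

Divide the torus into $M\times M$ half-open square cells. The \emph{full
network} has all cells as nodes and a link $C\to C'$ when
$m(C\cap f^{-1}C')>0$. This is Ulam's original construction. The
\emph{component network} has the cells with $\mu(C)>0$ as nodes and a link when
$\mu(C\cap f^{-1}C')>0$. By the ergodic theorem it is the network generated by
one typical trajectory in $X$, as in \cite{fs1}, in the limit of infinite
trajectory length. In both cases the transition probability of a link is the
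measure of $C\cap f^{-1}C'$ divided by that of $C$.

We treat both at once. Take for each $M$ a directed graph whose nodes are some
of the cells. Let $Z_M$ be the set of points $z$ for which there is no link
from the cell of $z$ to the cell of $fz$. The graphs are \emph{admissible} for
$X$ if
\begin{itemize}
\item[(A1)] every link $C\to C'$ satisfies $f(C)\cap C'\ne\emptyset$;
\item[(A2)] $\mu(Z_M)\ln M\to0$ as $M\to\infty$.
\end{itemize}
The full and component networks have $\mu(Z_M)=0$. The image of a cell meets at
most $D$ cells, with $D$ independent of $M$. Deleting all links of probability
below $w$ therefore gives $\mu(Z_M)\le Dw/m(X)$, and the networks stay
admissible if $w=o(1/\ln M)$. For admissible networks
$(1-o(1))\,m(X)M^2\le N_d\le M^2$, so that $\ln N_d=2\ln M+O(1)$.

Let $N_E(y,z)$ be the length of the shortest directed path from the cell of $y$
to the cell of $z$, or $\infty$ if there is none. Unless stated otherwise, $y$
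and $z$ are independent with law $\mu$. Cells thus carry the weights $\mu(C)$,
which are stationary for the component network. Suppose that the support of
$\mu$ has the same area as $X$. Then this network has $N_d/M^2\to m(X)$, so
$\mu(C)\le(1+o(1))/N_d$, and the weights are asymptotically uniform in total
variation.

As usual \cite{osipenko}, paths give pseudo-orbits. Given a path of length
$n\ge1$ from the cell of $y$ to the cell of $z$, choose points
$y_0=y,y_1,\dots,y_n=z$ in its successive cells. By (A1),
\begin{equation}
\label{pseudo}
\dist(y_{j+1},fy_j)\le B/M,\qquad \dist(y_j,f^{-1}y_{j+1})\le B/M,
\end{equation}
with $B\ge1$ depending only on $f$. We also fix $H\ge1$ such that the lifts of
$f^{\pm1}$ to the plane differ from their linearizations by at most $H|v|^2$ at
displacement $v$.

\section{Small world law on a chaotic component}
\label{sec4}

Define the stretching times
\[
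t^\pm(z)=\min\{n\ge0:\ \|Df^{\pm n}(z)\|\ge M\}.
\]
We write $O_P(1)$ for a random quantity bounded in probability: for each
$\delta>0$ there is a $k$ such that, for all large $M$, its modulus exceeds $k$
with probability less than $\delta$.

\begin{theorem}
\label{main}
Let $X$ be a chaotic component of a $C^2$ area-preserving diffeomorphism of the
torus. For any admissible networks,
\begin{equation}
\label{law}
N_E(y,z)=t^+(y)+t^-(z)+O_P(1).
\end{equation}
In particular $N_E/\ln N_d\to1/h$ in probability.
\end{theorem}

The last statement follows from (\ref{law}) because $t^\pm/\ln M\to1/h$ almost
everywhere on $X$. In \cite{fs1} the standard map is folded by its symmetry
$z\to-z$. If $X=-X$, the folded distance is $\min\{N_E(y,z),N_E(y,-z)\}$. Since
$t^-(-z)=t^-(z)$, it obeys (\ref{law}) as well.

The difficulty in the proof is that $\ell$ is unbounded, for example when
orbits stick near islands. We show that it suffices to control $\ell$ at the
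two ends of the stretching phase.

\subsection{End points of the stretching phase}

Put
\[
S_n^+(y)=\sum_{j=0}^{n-1}\ln|a(f^jy)|,\qquad
S_n^-(z)=-\sum_{j=1}^{n}\ln|b(f^{-j}z)| .
\]
Let $\sigma^+=\sigma^+(y)$ and $\sigma^-=\sigma^-(z)$ be the first times at
which these sums reach $\ln M$. By (P1),
\begin{equation}
\label{range}
\frac{4\ln M}{5h}\le\sigma^\pm\le\frac{4\ln M}{3h}+1 .
\end{equation}
Set $y^*=f^{\sigma^+}y$ and $z^*=f^{-\sigma^-}z$. Call $y$
\emph{$R$-regular} if $\ell(y)\le R$ and $\ell(y^*)\le R$, and likewise for
$z$. Each of the next three lemmas is proved for one direction of time. The
other follows on replacing $f$ by $f^{-1}$.

\begin{lemma}
\label{stop}
For every integer $r$ and every $M\ge2$, the laws of $f^ry^*$ and $f^rz^*$ are
at most $2\mu$. Each of $y,z$ is $R$-regular with probability at least
$1-3\mu\{\ell>R\}$. Moreover $t^\pm=\sigma^\pm+O_P(1)$.
\end{lemma}

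\begin{proof}
By invariance of $\mu$, for any measurable set $V$,
\[
\mu\{y:\ y^*\in V\}=\int_V\#\{n:\ \sigma^+(f^{-n}\zeta)=n\}\,d\mu(\zeta).
\]
If $\sigma^+(f^{-n}\zeta)=n$, then $\sum_{j=1}^n\ln|a(f^{-j}\zeta)|$ lies in
$[\ln M,\ln M+5h/4)$. This sum increases with $n$ by steps of at least $3h/4$,
so at most two values of $n$ qualify. Thus the law of $y^*$ is at most $2\mu$,
and by invariance so is that of $f^ry^*$. The second claim follows at once.

For the third, (P1) gives
\begin{equation}
\label{norm}
e^{S_n^+(y)}/\ell(f^ny)\le\|Df^n(y)\|\le\ell(y)\,e^{S_n^+(y)} .
\end{equation}
Let $y$ be $R$-regular and choose an integer $k$ with $e^{hk/2}>R$. For
$n<\sigma^+-k$ the right side is at most $RMe^{-3hk/4}<M$. For $n=\sigma^++k$
the left side is at least $Me^{hk/2}/R>M$. Hence $|t^+-\sigma^+|\le k$.
\end{proof}

\subsection{Lower bound}

\begin{lemma}
\label{spread}
For each $R$ there are $A_0$ and $k_0$, independent of $M$, with the following
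property. A pseudo-orbit (\ref{pseudo}) starting at an $R$-regular point $y$
satisfies
\[
\dist(y_n,f^ny)\le A_0\,e^{-h(\sigma^+-n)/2}\qquad(0\le n\le\sigma^+-k_0).
\]
The same holds backward in time from an $R$-regular point $z$.
\end{lemma}

\begin{proof}
Lift the pseudo-orbit to the plane. Write $\sigma=\sigma^+$, $S_n=S_n^+(y)$,
$\ell_n=\ell(f^ny)$ and $v_n=U_{f^ny}^{-1}(y_n-f^ny)$. Then
$|y_n-f^ny|\le|v_n|$ and
\[
|v_{n+1}|\le e^{S_{n+1}-S_n}|v_n|+\ell_{n+1}\big(B/M+H|v_n|^2\big).
\]
For $q_n=Me^{-S_n}|v_n|$ this gives $q_0=0$ and
\[
q_{n+1}\le q_n+B\ell_{n+1}e^{-S_{n+1}}+H\ell_{n+1}M^{-1}e^{S_n}q_n^2 .
\]
We estimate the second term from the initial point, using
$\ell_{n+1}\le Re^{h(n+1)/4}$ and $S_{n+1}\ge3h(n+1)/4$. For $n<\sigma$ we
estimate the third term from the end point, using
$\ell_{n+1}\le Re^{h(\sigma-1-n)/4}$ and
$e^{S_n}\le Me^{-3h(\sigma-1-n)/4}$. The result is
\begin{equation}
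\label{rec}
q_{n+1}\le q_n+BRe^{-h(n+1)/2}+HRe^{-h(\sigma-1-n)/2}q_n^2 .
\end{equation}
Put $R'=R/(1-e^{-h/2})$ and choose $k_0\ge1$ with $4HBR'^2e^{-hk_0/2}\le1$.
Suppose that $q_0,\dots,q_n\le2BR'$ and $n+1\le\sigma-k_0$. Summing
(\ref{rec}) gives
\[
q_{n+1}\le BR'+HR'e^{-hk_0/2}(2BR')^2\le2BR' .
\]
By induction $|v_n|\le2BR'e^{S_n}/M$ for $n\le\sigma-k_0$. This proves the
lemma with $A_0=2BR'e^{h/2}$.
\end{proof}

Fix $R$ and $k\ge\max(12,4k_0)$. The event $N_E=0$ has probability
$O(M^{-2})$. Suppose that $y$ and $z$ are $R$-regular and are joined by a path
of length $n\ge1$ with deficit $d=\sigma^++\sigma^--n\ge k$. Put
\[
i=\Big\lfloor\frac{d\,\sigma^+}{\sigma^++\sigma^-}\Big\rfloor,\qquad j=d-i .
\]
For large $M$, (\ref{range}) gives $1/2\le\sigma^+/\sigma^-\le2$. Therefore
$d/4\le i\le\sigma^+$ and $d/4\le j\le\sigma^-$. The point of the pseudo-orbit
which is $\sigma^+-i$ steps after $y$ is $\sigma^--j$ steps before $z$.
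Applying Lemma \ref{spread} from both ends, we get
\begin{equation}
\label{meet}
\dist(f^{-i}y^*,f^jz^*)\le2A_0\,e^{-h(i+j)/8}.
\end{equation}
For fixed $i,j$ the two points in (\ref{meet}) are independent. By Lemma
\ref{stop} the second has density at most $2/m(X)$ with respect to area. So
(\ref{meet}) has probability at most $8\pi A_0^2e^{-h(i+j)/4}/m(X)$. Summing
over all $i,j\ge0$ with $i+j\ge k$ gives
\[
\limsup_{M\to\infty}\ \mathrm{Prob}\{N_E\le\sigma^++\sigma^--k\}
\le6\mu\{\ell>R\}+\frac{8\pi A_0^2}{m(X)}\sum_{d\ge k}(d+1)e^{-hd/4}.
\]
The right side is arbitrarily small if first $R$ and then $k$ is taken large.

\subsection{Upper bound}

\begin{lemma}
\label{dist}
For $\mu$-almost every $z'$ and every $\zeta\in W^s(z')$,
\[
\sup_{n\ge0}\ e^{S_n^-(f^nz')}\dist(f^n\zeta,f^nz')<\infty .
\]
Likewise $\sup_n e^{S_n^+(f^{-n}y')}\dist(f^{-n}\zeta,f^{-n}y')<\infty$ for
almost every $y'$ and every $\zeta\in W^u(y')$.
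\end{lemma}

\begin{proof}
By (P2) the distance is $O(e^{-7hn/8})$. For large $n$ let
$v_n=U_{f^nz'}^{-1}(f^n\zeta-f^nz')$, using the shortest displacement. Then
$v_n\to0$ and
\[
v_{n+1}=\diag(a_n,b_n)\,v_n+e_n,\qquad
|e_n|=O(e^{hn/4}e^{-7hn/4})=O(e^{-3hn/2}),
\]
where $a_n=a(f^nz')$ and $b_n=b(f^nz')$. Put $\beta_n=b_0\cdots b_{n-1}$, so
that $|\beta_n|=e^{-S_n^-(f^nz')}\ge e^{-5hn/4}$. Since $v_n\to0$, its first
component equals $-\sum_{j\ge n}e_j^{(1)}/(a_n\cdots a_j)=O(e^{-3hn/2})$. Its
second component divided by $\beta_n$ has increments $O(e^{-hn/4})$ and is
therefore bounded. Hence $|v_n|=O(|\beta_n|)$.
\end{proof}

We first choose connecting orbits which do not depend on $M$. By ergodicity,
for almost every pair $(y',z')$ there are least integers $i_1,i_2\ge0$ with
$f^{i_1}y'\in\Lambda$ and $f^{-i_2}z'\in\Lambda$. Put
\[
i=i_1+i_2,\qquad \zeta=f^{-i_1}[f^{i_1}y',f^{-i_2}z'] .
\]
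Then $\zeta\in W^u(y')$ and $f^i\zeta\in W^s(z')$. Let $\nu$ be the law of
$\zeta$ under $\mu\times\mu$. Splitting according to $(i_1,i_2)$ and using
(P3), we see that $\nu$ is absolutely continuous with respect to $\mu$. Lemma
\ref{dist} gives an almost everywhere finite measurable function
$F(y',z')\ge i$ such that, for all $n\ge0$,
\begin{equation}
\label{conn}
\dist(f^{-n}\zeta,f^{-n}y')\le Fe^{-S_n^+(f^{-n}y')},\qquad
\dist(f^{n+i}\zeta,f^nz')\le Fe^{-S_n^-(f^nz')}.
\end{equation}

Fix $\delta>0$. Choose $k$ with $4(\mu\times\mu)\{F>k\}<\delta$, and then an
integer $r\ge0$ with $ke^{-3hr/4}<\delta$. Apply the construction to
\[
y'=f^ry^*,\qquad z'=f^{-r}z^* .
\]
By Lemma \ref{stop} this pair has law at most $4\mu\times\mu$, for all $r$ and
$M$. Outside an event of probability at most $\delta+8\delta/m(X)$, we thus
have $F\le k$, and both $y$ and $z$ are farther than $\delta/M$ from the grid
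lines. Taking $n=\sigma^++r$ and $n=\sigma^-+r$ in (\ref{conn}) then gives
\[
\dist(f^{-\sigma^+-r}\zeta,y)<\delta/M,\qquad
\dist(f^{\,i+\sigma^-+r}\zeta,z)<\delta/M .
\]
So a segment of the orbit of $\zeta$ goes from the cell of $y$ to the cell of
$z$ in at most $\sigma^++\sigma^-+2r+k$ steps.

It remains to check that these steps are links. For large $M$, (\ref{range})
shows that the segment involves only times $|j|\le J=\lceil2\ln M/h\rceil$. All
its steps are links unless
$\zeta\in\bigcup_{|j|\le J}f^{-j}Z_M$. By (A2) the $\mu$-measure of this set
tends to zero, and hence so does its $\nu$-measure. The law of our $\zeta$ is
at most $4\nu$, so the exception has probability $o(1)$.

The two bounds give $N_E=\sigma^++\sigma^-+O_P(1)$. With Lemma \ref{stop} this
proves Theorem \ref{main}. \qed

\medskip
The same path controls the resistance of \cite{fs2}, which is the sum of the
inverse transition probabilities along a path.

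\begin{corollary}
In the component network, the least resistance $\mathcal R(y,z)$ of a path from
the cell of $y$ to the cell of $z$ satisfies
$N_E\le\mathcal R\le O_P(1)\ln N_d$.
\end{corollary}

\begin{proof}
Each link contributes at least $1$. Let $w(\zeta)$ be the probability of the
link used by the point $\zeta$. A cell has at most $D$ outgoing links, so
$\int w^{-1}d\mu\le D$. By Markov's inequality,
$\sum_{|j|\le J}1/w(f^j\zeta)$ exceeds $k'\ln M$ on a set of $\mu$-measure
$O(1/k')$. The $\nu$-measure of this set therefore tends to zero as
$k'\to\infty$, uniformly in $M$.
\end{proof}

\section{Fluctuations and uniformly chaotic maps}
\label{sec5}

Formula (\ref{law}) turns limit laws for finite-time Lyapunov exponents into
limit laws for $N_E$.

\begin{corollary}
\label{fluct}
Suppose that $(\ln\|Df^n\|-nh)/n^\gamma$ converges in law under $\mu$ to $Y$,
where $0<\gamma<1$. Let $Y'$ be an independent copy of $Y$. Then, for
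admissible networks,
\[
\frac{N_E-h^{-1}\ln N_d}{(\ln N_d/2h)^\gamma}\ \longrightarrow\
-\frac{Y+Y'}{h}\qquad\text{in law}.
\]
\end{corollary}

\begin{proof}
By (\ref{norm}) and invariance of $\mu$, $S_n^+$ obeys the same limit law as
$\ln\|Df^n\|$. So does $S_n^-$, because a $2\times2$ matrix of determinant
$\pm1$ has the same norm as its inverse. Put $n_0=\ln M/h$ and
$n=\lfloor n_0+un_0^\gamma\rfloor$. At continuity points $u$ of the limit,
\[
\mu\{\sigma^\pm\le n\}=\mu\{S_n^\pm\ge\ln M\}\to\mathrm{Prob}\{-Y/h\le u\}.
\]
The claim follows since $\sigma^+(y)$ and $\sigma^-(z)$ are independent.
\end{proof}

Now let $f$ be Anosov, so that $X$ is the whole torus. The logarithm $\varphi$
of the expansion factor in the unstable direction is H\"older continuous, and
its ergodic sums differ from $\ln\|Df^n\|$ by $O(1)$. They obey a central limit
theorem with some variance $s^2$. One has $s=0$ exactly when $\varphi-h$ is a
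continuous coboundary, that is, when all periodic orbits have exponent $h$
\cite{bowen}. Let $h_{\min}$ be the infimum of the positive exponents of
periodic orbits.

\begin{theorem}
For the full network of a $C^2$ area-preserving Anosov map of the torus:
\begin{itemize}
\item[(i)] If $s>0$, then $(N_E-h^{-1}\ln N_d)/\sqrt{\ln N_d}$ tends in law to
a centered Gaussian of variance $s^2/h^3$. If $s=0$, then
$N_E=h^{-1}\ln N_d+O_P(1)$.
\item[(ii)] The mean of $N_E$ over all pairs is $(1+o(1))\ln N_d/h$, and its
maximum is $(1+o(1))\ln N_d/h_{\min}$.
\item[(iii)] For the cat map, the mean and the maximum from every hub equal
$h^{-1}\ln N_d+O(1)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Corollary \ref{fluct} with $\gamma=1/2$. If $s=0$, then
$t^\pm=\ln M/h+O(1)$.

(ii) Periodic measures are dense among invariant measures \cite{sigmund}, so
$h_{\min}>0$ is the least average of $\varphi$ over invariant measures. Fix a
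small $\eta>0$. Then $f^n$ stretches every unstable curve by at least
$c\,e^{(h_{\min}-\eta)n}$. By area preservation, $f^{-n}$ does the same to
stable curves. All leaves are dense, so by compactness there is a length $l_0$
such that any unstable segment of length $l_0$ meets any stable segment of
length $l_0$.

Take an unstable segment of length $1/(2M)$ through the center of the hub cell,
and a stable one through the center of the target cell. After
$n=\ln M/(h_{\min}-\eta)+O(1)$ forward and backward steps, respectively, they
meet. So a nonempty open subset of the hub cell is mapped into the target cell
by $f^{2n}$. Almost every orbit uses only links, and hence $N_E\le2n$ for all
pairs. This uniform bound and Theorem \ref{main} give the mean.

For the lower bound on the maximum, density of periodic measures provides two
distinct periodic orbits with exponents below $h_{\min}+\eta$. They have
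disjoint neighborhoods in which, for suitable norms,
$\|Df^{\pm1}\|\le e^{h_{\min}+2\eta}$. Consider a pseudo-orbit (\ref{pseudo})
from the first orbit to the second. It spends its first
$\ln M/(h_{\min}+2\eta)-O(1)$ steps in one neighborhood and as many final steps
in the other. Adding these times and letting $\eta\to0$ gives the claim.

(iii) For a linear map the upper bound above holds with $\eta=0$ and
$h_{\min}=h$. After $n$ steps, a pseudo-orbit from $y$ lies in a parallelogram
around $f^ny$ with sides $O(e^{hn}/M)$ and $O(1/M)$. This meets $O(e^{hn})$
cells. The fraction of targets with $N_E\le h^{-1}\ln N_d-k$ is therefore
$O(e^{-hk})$, and summing over $k$ bounds the mean from below.
\end{proof}

\section{Sticking and stability islands}
\label{sec6}

We first show that a hub with weak stretching reaches few cells.

\begin{lemma}
\label{slow}
Let $T\ge1$ and $P=\max_{0\le n\le T}\|Df^n(y)\|$, and suppose that
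$4HBT^2P^4\le M$. In a network satisfying (A1), at most $O(M^{3/2})$ cells lie
within $T$ links of the cell of $y$. The constant depends only on $f$.
\end{lemma}

\begin{proof}
Since $Df^{n-j}(f^jy)=Df^n(y)Df^j(y)^{-1}$, its norm is at most $P^2$ for
$j\le n\le T$. The deviation $\Delta_n=y_n-f^ny$ of a lifted pseudo-orbit is
\[
\Delta_n=\sum_{j=1}^nDf^{n-j}(f^jy)\,e_j,\qquad
|e_j|\le B/M+H|\Delta_{j-1}|^2 .
\]
The hypothesis says that $H(2BTP^2/M)^2\le B/M$. By induction
$|\Delta_n|\le2BTP^2/M=O(M^{-1/2})$. This allows $O(M)$ cells for each $n$, and
$T\le M^{1/2}$.
\end{proof}

\begin{theorem}
If the Kolmogorov-Sinai entropy of $f$ is positive, then for some $k$ the
fraction of pairs of the full network with $N_E\le k\ln N_d$ stays bounded away
from zero. If the entropy is zero, this fraction tends to zero for every $k$.
\end{theorem}

\begin{proof}
In the first case there is a chaotic component $X$. For $k>1/h$, Theorem
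\ref{main} gives a fraction at least $m(X)^2-o(1)$. In the second case
$\lambda(y)=0$ for almost every $y$. For $T=\lceil k\ln N_d\rceil$ we then have
$P=M^{o(1)}$. Lemma \ref{slow} and dominated convergence give the claim.
\end{proof}

Lemma \ref{slow} also shows how sticking can make the mean algebraic on a
chaotic component. Suppose that, for some $\kappa>0$, $c>0$, $0<\beta<1$ and
all large $T$,
\begin{equation}
\label{stick}
\mu\Big\{y:\ \max_{0\le n\le T}\|Df^n(y)\|\le T^\kappa\Big\}\ge cT^{-\beta}.
\end{equation}
Take $T$ to be a small multiple of $M^{1/(2+4\kappa)}$. From each of these
hubs, targets of total weight $1-o(1)$ are more than $T$ links away. Hence the
mean under $\mu\times\mu$ is at least $c'N_d^{(1-\beta)/(4+8\kappa)}$.

A logarithmic median and an algebraic mean do occur together. Katok
\cite{katok} constructed $C^\infty$ area-preserving Bernoulli maps of a disk,
with positive exponent, which approach the identity at the boundary at any
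prescribed rate together with all derivatives. Choose one which moves points at
small distance $\rho$ from the boundary by at most $e^{-1/\rho}$. Extend it to
the torus by the identity, and let $X$ be the disk. In the collar
$\rho\le1/\ln M$, one step of a pseudo-orbit changes $\rho$ by at most
$(B+1)/M$. Hubs with $\rho\le1/(2\ln M)$ have weight of order $1/\ln M$, and
they need at least $cM/\ln M$ links to leave the collar. So the component
network has
\[
\langle N_E\rangle\ge c'N_d^{1/2}/\ln^2N_d ,
\]
while its median is $(1+o(1))\ln N_d/h$ by Theorem \ref{main}.

When the cells inside islands are kept, the order of the mean can be found
exactly.

\begin{theorem}
\label{island}
For each $K>0$ and all large $M$, the full network of the standard map has
$N_E\le C_KN_d^{1/2}$ for all pairs. Suppose also that
\begin{equation}
\label{window}
K^2-4\pi^2n^2\in(0,4)\cup(9,16)\qquad\text{for some integer }n\ge0 .
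\end{equation}
Then from every hub the mean of $N_E$ over all cells is at least
$c_KN_d^{1/2}$, with $c_K>0$.
\end{theorem}

Condition (\ref{window}) covers the values $K_g=0.9716\ldots$ and $K=7$ studied
in \cite{fs1}. It also covers arbitrarily large $K$. There the same network has
a mean of order $N_d^{1/2}$ and a positive fraction of pairs at logarithmic
distance.

\begin{proof}
The upper bound is proved in Appendix \ref{appa}. Appendix \ref{appb} shows
that (\ref{window}) gives an elliptic fixed point with nonzero twist and no
resonance of order at most four. We apply the KAM theorem with smooth
dependence on the action \cite{lazutkin,poschel}. It gives a closed annulus
around this point, with $C^1$ coordinates $(\theta,I)$, and a compact set $E$
of positive length such that the circles $I=I_0$ with $I_0\in E$ are invariant.
The closed disks $D_{I_0}$ which they bound are invariant too. Therefore
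\[
\Phi(z)=\text{length of }\{I_0\in E:\ z\notin D_{I_0}\}
\]
is a nonconstant invariant function. It is Lipschitz, because it is a
$1$-Lipschitz function of $I$ in the annulus and is constant on either side of
it. Along a path, $\Phi$ changes only through displacements inside cells. Hence
$|\Phi(y)-\Phi(z)|\le C\,(N_E(y,z)+1)/M$. Integrate over $z$ and use
$\min_t\int|\Phi-t|\,dm>0$.
\end{proof}

\section{Discussion}
\label{sec7}

On a chaotic component the distance between two typical cells is determined, up
to a bounded error, by the linearized dynamics along two orbits. The law
$N_E\approx\ln N_d/h$ is therefore not restricted to strong chaos, and it
survives the removal of weak links. Sticking can affect the fluctuations, the
mean and the diameter, but not this leading term.

Theorem \ref{main} applies to the standard map at all sufficiently large $K$.
At the moderate values used in \cite{fs1} it is conditional on the usual
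assumption, for which we know no proof, that the observed chaotic region is a
component of positive area and positive exponent. Under this assumption the law
$N_d^{0.3}$ at $K_g$ cannot describe $\mu$-typical pairs as $M\to\infty$. It
must be a finite-size effect, or else be carried by pairs of vanishing total
weight. We do not decide between these possibilities. Our estimates give no
explicit rate of convergence, and we have not verified (\ref{stick}) at $K_g$.
The discontinuous cat map on a long torus, also used in \cite{fs1}, and maps
with more degrees of freedom are outside our hypotheses.

\appendix

\section{Diameter of the full network of the standard map}
\label{appa}

Here $c$ denotes positive constants depending only on $K$, and $M$ is large.
Let $\mathcal A$ be a nonempty proper set of cells and let $\Gamma\mathcal A$
be the set of cells receiving a link from it. Put
$\alpha=M^{-2}\min(|\mathcal A|,M^2-|\mathcal A|)$. We claim that
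\begin{equation}
\label{iso}
|\Gamma\mathcal A|-|\mathcal A|\ge c\,\alpha^{5/6}M .
\end{equation}

By area preservation, the left side is $M^2$ times the area of the points which
lie outside the cells of $\mathcal A$ and are mapped into cells of
$\Gamma\mathcal A$. A \emph{boundary edge} is a common side of cells
$C\in\mathcal A$ and $C'\notin\mathcal A$. Suppose that its image contains a
point at distance at least $\vartheta/M$ from the grid lines. A disk of radius
$c\vartheta/M$ around the preimage of this point is mapped into a single cell.
At least a quarter of the disk lies in each of $C$ and $C'$. So that cell
belongs to $\Gamma\mathcal A$, and $C'$ contributes at least $c\vartheta^2$ to
the left side of (\ref{iso}). Each $C'$ is counted for at most four edges.

Parametrize an edge by $[0,1]$ and measure the coordinates of its image in
units of $1/M$. Their derivatives are $(1,1)$ for a vertical edge and
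$(1+K\cos2\pi x,\,K\cos2\pi x)$ for a horizontal one. Suppose that both have
modulus at least $g\in(0,1]$ along the edge. Then each coordinate is monotone
and varies by at most $K+1$. It is within $\vartheta<1/2$ of an integer on a
parameter set of length at most $2\vartheta(K+3)/g$. So we may take
$\vartheta=g/(5(K+3))$. A vertical boundary edge thus contributes at least $c$.
The two horizontal derivatives have together at most four zeros, each of order
at most two. A horizontal boundary edge at distance at least $\rho/32$ in $x$
from these zeros thus has $g\ge c\rho^2$ and contributes at least $c\rho^4$.

Let $n_v$ be the number of vertical boundary edges. If $n_v\ge\alpha^{5/6}M$,
then (\ref{iso}) holds. Otherwise $n_v<M$, so some row lies entirely in
$\mathcal A$ or entirely in its complement. Let $\mathcal A'$ be whichever of
the two sets misses this row. It has at least $\alpha M^2$ cells. Either it
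contains a full row, or it consists of $n_v/2$ horizontal runs. In both cases
it meets at least $\rho M$ columns, where $\rho=\alpha^{1/6}$. Each of these
columns contains a horizontal boundary edge. At most
$4(\rho M/16+2)\le\rho M/2$ columns come within $\rho/32$ of the zeros, since
$\rho M\ge M^{2/3}\ge32$. The others contribute at least $c\rho^5M$ in total.
This proves (\ref{iso}).

Let $u_n\ge M^{-2}$ be the fraction of cells in $\Gamma^n\{C\}$. By
(\ref{iso}), with $c\le1$,
\[
u_{n+1}\ge u_n+\frac cM\min(u_n,1-u_n)^{5/6}.
\]
While $u_n\le1/2$, the added term is at most $u_n$, so $u_n^{1/6}$ grows by at
least $c/(12M)$ per step. Afterwards $(1-u_n)^{1/6}$ falls by at least $c/(6M)$
per step until it vanishes. Every cell is therefore reached within $O(M)$
steps.

\section{Twist of the elliptic fixed points}
\label{appb}

This is the classical normal form calculation, included to check
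(\ref{window}). The standard map has a fixed point $(x_0,0)$ on the torus with
\[
K\sin2\pi x_0=2\pi n,\qquad A=K\cos2\pi x_0=-\sqrt{K^2-4\pi^2n^2}.
\]
Condition (\ref{window}) means $A\in(-4,-3)\cup(-2,0)$. The trace is $2+A$, so
the point is elliptic. It avoids the resonances of order at most four, which
occur at $A=0,-2,-3,-4$. For $\xi=2\pi(x-x_0)$ the dynamics reads
\[
\xi_{j+1}-2\xi_j+\xi_{j-1}=A\xi_j-\pi n\,\xi_j^2-\frac A6\,\xi_j^3+O(\xi_j^4).
\]
Insert $\xi_j=r\cos\omega j+r^2(c_0+c_2\cos2\omega j)+O(r^3)$. The terms of
order $r^2$ give $c_0=\pi n/(2A)$ and $c_2=-\pi n/(2A(A+3))$. The first
harmonic at order $r^3$ gives $2\cos\omega-2=A+\tau r^2+\cdots$, with
\[
\tau=-\pi n(2c_0+c_2)-\frac A8=-\frac{\pi^2n^2(2A+5)}{2A(A+3)}-\frac A8 .
\]
On both intervals $A<0$ and $(2A+5)/(A+3)>0$. Hence $\tau>0$, and the twist is
nonzero.

\end{document}
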